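# Inherent Ambiguity in Bounded Languages Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study inherent ambiguity of bounded context-free languages, that is, of context-free subsets of $w_1^*\cdots w_k^*$. In 1966, Ginsburg and Ullian characterized the inherently ambiguous ones. To our knowledge, it has been open since then whether their condition can be tested. Our main result is that it cannot. The problem is $\Pi^0_1$-complete, already for unions of two unambiguous subsets of $a_1^*\cdots a_k^*$ with $k$ fixed. One consequence is that no computable function bounds the cost of making a bounded grammar unambiguous. The proof turns unambiguous grammars into partitions of polyhedral cones and stores counters in the slopes of these cones. A non-halting computation forces an infinite clique of points, no two of which can lie in the same part. The witness for each edge of this clique is the sum of its two nodes, which resembles the additive witnesses in work on Ramsey quantifiers in linear arithmetic.

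## 1 Introduction

Parsing and counting algorithms work best on grammars that give each word at most one derivation tree. A context-free language is *unambiguous* if it has such a grammar, and *inherently ambiguous* otherwise. Parikh [15] showed that inherently ambiguous languages exist, and Ginsburg and Ullian [8] showed that the property is undecidable for general grammars. Proofs of such undecidability results write a whole computation, or a solution of a correspondence problem, into one word. It is therefore natural to look at languages whose words are too simple for that.

#### Bounded languages

A language is *bounded* if it is contained in $w_1^*\cdots w_k^*$ for some words $w_1,\dots,w_k$. The exponent vectors of a bounded context-free language form a set definable in Presburger arithmetic. This makes equivalence and inclusion decidable [6], as well as regularity [7] and the ambiguity of a given grammar [8].

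Inherent ambiguity has resisted this approach, although its first examples were bounded. Ginsburg and Ullian [8] proved that a bounded language is unambiguous exactly when its exponent vectors can be partitioned into finitely many linear sets of a special kind (Proposition 3.2 below). They also proved that this is always possible for $k\le 2$. Their condition gives no bound on the number of parts or on the periods, so it is not an algorithm.

Later work supplied sufficient conditions for inherent ambiguity. Ogden [14] uses iteration. Flajolet [4] uses transcendence of generating series, which does not help here because bounded context-free languages have rational series. Makarov [12] and Koechlin [10] treat bounded languages by inspecting the denominators of multivariate series. None of these criteria is known to be complete.

#### Infinite cliques

Bergsträßer, Ganardi, Lin, and Zetzsche [2] decide the existence of another kind of finite decomposition, namely a monadic one. They express its failure by a Ramsey quantifier, which asserts that some relation has an infinite clique. Their analysis rests on two facts about linear arithmetic. An existential witness for each edge $i<j$ of a clique can be chosen as a sum $b'_i+b_j$ of vectors attached to the two nodes. Moreover, over the integers, it suffices to search for cliques inside arithmetic progressions.

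#### Contributions

We answer the question for bounded languages in the negative.

**Theorem 1.1.** *There are a number $k$, an unambiguous language $L\subseteq a_1^*\cdots a_k^*$, and a computable sequence of unambiguous grammars for languages $L_n\subseteq a_1^*\cdots a_k^*$ such that the set of all $n$ for which $L\cup L_n$ is inherently ambiguous is $\Pi^0_1$-complete. In particular, inherent ambiguity of bounded context-free languages is undecidable.*

Hence no effective collection of criteria can detect all inherently ambiguous bounded languages.

*Key ingredients.* The first ingredient is a passage to arithmetic progressions. It removes all offsets and congruences from the condition of Ginsburg and Ullian and leaves a tiling problem for cones. The second is a pair of cone gadgets, which make a choice in one part of a tiling force a choice in another. With them, a computation is carried by the *tiling* and never appears in a word. The third is an infinite clique with additive witnesses. From a non-halting computation we obtain vectors $d_1,d_2,\dots$ that all lie in tiles of a certain kind, whereas no sum $d_i+d_j$ with $i<j$ does. Tiles are closed under addition, so infinitely many tiles are needed.

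The use of an infinite clique follows [2], and the first ingredient and the additive witnesses resemble the two ideas of [2] just described, although we invoke no theorem of that paper. The collision of two tiles at a crossing point is the classical argument for inherent ambiguity [14, 15]. Propagating a forced choice along the run of a machine also appears in the work of Barceló, Figueira, and Morvan [1] on regular colourings of automatic graphs.

## 2 Introductory Examples

This section explains the construction informally. The proofs do not depend on it.

*A quadrilateral with two diagonals.* Consider the following sets of positive vectors:

$$A=\{x_1=x_2,\ x_3=x_4\},\qquad B=\{x_2=x_3,\ x_1=x_4\},\qquad W=\{x_1+x_3=x_2+x_4\}.$$

The integer points of $A\cup B$ give the textbook inherently ambiguous language $\{a^nb^nc^md^m\}\cup\{a^nb^mc^md^n\}$. A cross-section of $W$ is a quadrilateral, and $A$ and $B$ are its diagonals. Removing one diagonal leaves two triangles, each of which gives an unambiguous language. Removing both creates a corner at $(1,1,1,1)$, which no grammar can produce. So $W$ can leave one diagonal to some other part of a grammar, but not both.

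*Passing on a choice.* Imagine a graph whose edges behave like $W$ and whose vertices behave like its diagonals. In an unambiguous grammar, every edge must keep one of its ends, and no vertex may be kept twice. In the configuration graph of a deterministic program, this is achieved by letting each step keep its source.

Now add one step from a vertex on a cycle to the initial configuration. The edges of the cycle use up all its vertices, so the new step must keep its target. The same then holds for every later step of the run. A finite run causes finitely many exceptions, which a grammar can list. We will arrange that an infinite run cannot be accommodated.

*Slopes as counters.* The sets $\{x_2=sx_1,\ x_4=cx_3\}$ and $\{x_2=rx_3,\ x_4=x_1\}$ meet exactly when $r=sc$. Passing from one diagonal to the other therefore multiplies a slope by a constant. We store a counter value $m$ as the slope $2^m$.

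## 3 Preliminaries

We write $\mathbb Q_+$ for the positive rationals and $\sqcup$ for disjoint union. The *support* of a vector is the set of its nonzero coordinates.

#### Bounded languages

For distinct letters $a_1,\dots,a_k$ and $U\subseteq\mathbb Q^k$, let

$$L(U)=\{a_1^{n_1}\cdots a_k^{n_k} : (n_1,\dots,n_k)\in U\cap\mathbb N^k\}.$$

A *linear set* has the form $b+P^*$, where $b\in\mathbb N^k$, the set $P\subseteq\mathbb N^k\setminus\{0\}$ of *periods* is finite, and $P^*$ is the set of sums of periods. Two supports *cross* if they are $\{i,i'\}$ and $\{j,j'\}$ with $i<j<i'<j'$. A finite set of nonzero nonnegative vectors is *stratified* if all its supports have at most two elements and no two of them cross.

**Proposition 3.1** (Ginsburg and Spanier, see [5, Chapter 5]). *If $U$ is given as a finite union of linear sets with stratified periods, then one can compute a context-free grammar for $L(U)$.*

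**Proposition 3.2** ([8]). *Let $U\subseteq\mathbb N^k$. Then $L(U)$ has an unambiguous context-free grammar if and only if $U$ is a finite disjoint union of linear sets, each with a stratified and linearly independent set of periods.*

**Proposition 3.3** ([6, 8]). *It is decidable whether a context-free grammar generates a bounded language. If it does, one can decide whether the grammar is ambiguous and whether it is equivalent to a second given grammar.*

#### Counter machines

Each state of a counter machine halts, increments a counter, or tests a counter. A test moves to one state if the counter is zero. Otherwise it decrements the counter and moves to another state.

**Proposition 3.4** ([13]). *There is a two-counter machine $M$ such that the set of all $n$ for which $M$ halts from the counter values $(n,0)$ is $\Sigma^0_1$-complete.*

#### Cells and tilings

For a finite set $P$ of rational vectors, let $\operatorname{pos}(P)$ be the set of all $\sum_{p\in P}\lambda_pp$ with every $\lambda_p\in\mathbb Q_+$. A *cell* is a set $\operatorname{pos}(P)$ with $P$ stratified. Cells are closed under addition and positive scaling. A *tiling* of a set is a partition into finitely many cells, called *tiles*.

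**Lemma 3.5.** *Suppose all points of the cell $\operatorname{pos}(P)$ satisfy $\sum_{j\in J}\alpha_jx_j=0$, where every $\alpha_j$ is nonzero. Then each $p\in P$ satisfies this equation, and its support is either disjoint from $J$ or a two-element subset of $J$. Hence the cell is the product of a cell on $J$ and a cell on the remaining coordinates.*

*Proof.* The cell spans the same space as $P$, so each $p\in P$ satisfies the equation. Its support therefore cannot meet $J$ in exactly one element, and it has at most two elements. ∎

By an *interval* we mean a singleton in $\mathbb Q_+$ or an open interval of $\mathbb Q_+$ with endpoints in $\mathbb Q_{\ge0}\cup\{\infty\}$. A *box* is a product of intervals. A set is *rectangular* if it is a finite union of boxes. Rectangular sets are closed under Boolean operations, and each is a finite disjoint union of boxes.

## 4 Eliminating offsets

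We first replace linear sets by cells.

**Theorem 4.1.** *Let $S\subseteq\mathbb Q_+^k$ be given as a finite union of cells. Then one can compute a context-free grammar for $L(S)$. The language $L(S)$ is unambiguous if and only if $S$ has a tiling.*

#### From cells to linear sets

Consider a cell $\operatorname{pos}(P)$, with $P$ scaled into $\mathbb N^k$. It is the set of rational points in the relative interior of the cone generated by $P$. This cone can be triangulated using only rays from $P$ [3]. So the cell is a finite disjoint union of cells $\operatorname{pos}(P')$ with $P'\subseteq P$ linearly independent.

The integer points of such a cell $\operatorname{pos}(P')$ form the disjoint union of the sets $b+P'^*$, where $b$ ranges over the finitely many integer vectors $\sum_{p\in P'}\lambda_pp$ with all $\lambda_p\in(0,1]$. Proposition 3.1 now gives the grammar, and Proposition 3.2 gives the "if" direction.

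#### From linear sets to cells

Suppose $L(S)$ is unambiguous, and partition $S\cap\mathbb N^k$ as in Proposition 3.2. For a part $U=b+P^*$, let

$$C_U=\{x\in\mathbb Q^k : m!\,x\in U\text{ for infinitely many } m\}.$$

Since $S$ is closed under positive scaling, the sets $C_U$ are contained in $S$. Since there are finitely many parts, they cover $S$.

Assume $C_U\ne\emptyset$ and take $x\in C_U$. Then $m!\,x-b$ lies in the span of $P$ for two values of $m$, so $x$ and $b$ both lie in this span. Write $b=\sum\beta_pp$ and $x=\sum\lambda_pp$. These representations are unique. For large $m$ all $m!\,\lambda_p$ are integers, so all $\beta_p$ are integers.

Now let $x=\sum\lambda_pp$ be any rational vector in the span of $P$. For all sufficiently large $m$, we have $m!\,x\in U$ if and only if $m!\,\lambda_p\ge\beta_p$ for all $p$. This in turn holds if and only if each $p$ satisfies either $\lambda_p>0$, or $\lambda_p=0$ and $\beta_p\le0$.

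Two things follow. First, $C_U$ is the disjoint union of the cells $\operatorname{pos}(P')$ with $\{p:\beta_p>0\}\subseteq P'\subseteq P$. Second, every $x\in C_U$ satisfies $m!\,x\in U$ for *almost all* $m$, so the sets $C_U$ are pairwise disjoint. We have obtained a tiling of $S$, which proves Theorem 4.1. ∎

## 5 Flips and switches

This section describes the two gadgets. Both live in $\mathbb Q_+^4$.

#### Flips

For $s,c\in\mathbb Q_+$, let

$$u=(1,s,0,0),\qquad \bar u=(0,0,1,c),\qquad v=(0,sc,1,0),\qquad \bar v=(1,0,0,1).$$

These four vectors form a stratified set and satisfy

$$cu+\bar u=v+c\bar v. \tag{1}$$

Define the following subsets of $\mathbb Q_+^4$:

$$A(s,c)=\{x_2=sx_1,\ x_4=cx_3\},\qquad B(r)=\{x_2=rx_3,\ x_4=x_1\},$$

$$W(s,c)=\{x_2=s(x_1+cx_3-x_4)\}.$$

We call $A(s,c)=\operatorname{pos}(u,\bar u)$ and $B(sc)=\operatorname{pos}(v,\bar v)$ the *diagonals* of $W(s,c)$. The four cells generated by three of the four vectors are its *triangles*.

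**Lemma 5.1.**

1. *The parts of $W(s,c)$ on which $cx_3-x_4$ is zero, positive, and negative are $A(s,c)$, $\operatorname{pos}(u,\bar u,v)$, and $\operatorname{pos}(u,\bar u,\bar v)$. The parts on which $x_1-x_4$ is zero, positive, and negative are $B(sc)$, $\operatorname{pos}(v,\bar v,u)$, and $\operatorname{pos}(v,\bar v,\bar u)$. Moreover, $W(s,c)=\operatorname{pos}(u,\bar u,v,\bar v)$.*
2. *For fixed $c$, the sets $W(s,c)$ are pairwise disjoint.*
3. *Fix $c$ and one of the six diagonals and triangles. Its union over all $s$ in an interval is a cell, and each of its generators is supported within $\{1,2\}$, $\{2,3\}$, $\{3,4\}$, or $\{1,4\}$.*

*Proof.* (1) Each of the six cells lies in $W(s,c)$ and has the stated sign. Conversely, let $x\in W(s,c)$, and put $\delta=cx_3-x_4$ and $\varepsilon=x_1-x_4$. Then

$$x=x_1u+\tfrac{x_4}{c}\bar u+\tfrac{\delta}{c}v=\tfrac{x_2}{s}u+x_3\bar u-\delta\bar v,$$

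$$x=x_3v+x_4\bar v+\varepsilon u=\tfrac{x_2}{sc}v+x_1\bar v-\tfrac{\varepsilon}{c}\bar u .$$

This proves the first two claims. By equation (1), a positive combination that involves $u$ and $\bar u$ can be perturbed into one that involves all four vectors. This proves the third claim.

(2) Since $x_2>0$, the defining equation determines $s$.

(3) The claim is clear for a singleton, so let the interval be $(s_0,s_1)$. Only $u=u(s)$ and $v=v(s)$ depend on $s$, and

$$\lambda u(s)+\mu v(s)=(\lambda,\ s(\lambda+c\mu),\ \mu,\ 0).$$

The union is therefore obtained by replacing the generator $u$, if present, by $u(s_0)$ and $u(s_1)$, and likewise for $v$. Here $u(\infty)=v(\infty)=(0,1,0,0)$. ∎

#### Switches

The diagonals of a flip intersect. Joining two flips gives a gadget whose ends are disjoint. Let

$$W_0=W(2,1),\quad W_1=W(1,2),\quad A_0=A(2,1),\quad A_1=A(1,2),\quad B=B(2).$$

The *switch* is $G=W_0\cup W_1$. Comparing the two equations shows that $W_0\cap W_1=B$. Also $A_0\cap A_1=\emptyset$.

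The *pieces* of $G$ are $W_0$, $W_1$, and their diagonals and triangles. A piece is *wide* if it is neither $A_0$ nor $A_1$.

**Lemma 5.2.** *Let $j\in\{0,1\}$.*

1. *The set $G\setminus A_j$ has a tiling.*
2. *Every wide piece contains a point outside $A_0\cup A_1$.*
3. *If $G$ is partitioned into pieces and one of them is $A_j$, then some wide piece of the partition meets $A_{1-j}$.*

*Proof.* (1) We have $G\setminus A_j=(W_j\setminus A_j)\sqcup(W_{1-j}\setminus B)$. By Lemma 5.1, each of these two sets consists of two triangles.

(2) Let $g_0=(1,2,1,1)\in A_0\cap B$ and $g_1=(2,2,1,2)\in A_1\cap B$. Their sum $g=(3,4,2,3)$ lies in $B$ but not in $A_0\cup A_1$. All other wide pieces are convex of dimension three, whereas $A_0$ and $A_1$ have dimension two.

(3) Let $C$ be the piece of the partition that contains $g$. It is wide. If $C$ is a piece of $W_0$, then it is $W_0$, $B$, or the triangle on which $x_3-x_4<0$. Each of these contains $g_1$. If $C$ is a piece of $W_1$, then it is $W_1$, $B$, or the triangle on which $2x_3-x_4>0$. Each of these contains $g_0$. So $C$ meets $A_0\cup A_1$. It cannot meet $A_j$, which is another member of the partition. ∎

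## 6 Programs in terms of cells

From now on, $M$ is the machine of Proposition 3.4. This section constructs sets $S_n$ and proves one half of their correctness.

**Theorem 6.1.** *There is a number $k$ such that, given $n$, one can compute a finite union of cells $S_n\subseteq\mathbb Q_+^k$ that has a tiling if and only if $M$ halts on $n$.*

#### Frames and programs

The *data space* is $\mathbb Q_+^{12}$, with coordinates in the order $y_0,z_0,\dots,y_4,z_4,y_*,z_*$. A *valuation* is a vector $\sigma=(\sigma_0,\dots,\sigma_4)\in\mathbb Q_+^5$. A *frame* is one of the symbols $\mathsf A_c$ with $c\in\{\frac12,1,2\}$, or $\mathsf B_i$ with $0\le i\le4$. It assigns a subset of the data space to each valuation:

$$\mathsf A_c(\sigma)=\{z_*=cy_*,\ \ z_j=\sigma_jy_j\text{ for all }j\},$$

$$\mathsf B_i(\sigma)=\{z_*=y_i,\ \ z_i=\sigma_iy_*,\ \ z_j=\sigma_jy_j\text{ for all }j\neq i\}.$$

The first equation does not depend on $\sigma$. We call it the *fixed equation* of the frame. For a given frame, distinct valuations give disjoint sets. On the coordinates $(y_i,z_i,y_*,z_*)$, the two sets above are $A(\sigma_i,c)$ and $B(\sigma_i)$.

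A *program* has a finite set $Q$ of states, a frame $F_q$ for each state $q$, and finitely many *instructions*. An instruction leads from a state $q$ to a different state $q'$ and has a rectangular set of valuations as its *domain*. We require that any two states are joined by at most one instruction, counting both directions.

A *configuration* is a pair $(q,\sigma)$. For each $\sigma$ in its domain, an instruction yields a *step* $e$ from $(q,\sigma)$ to $(q',\sigma')$ and a subset $W_e$ of the data space. There are two kinds of instructions.

* An *idle* instruction has $F_q=F_{q'}$. Here $\sigma'=\sigma$ and $W_e=F_q(\sigma)$.
* A *flip* instruction has $\{F_q,F_{q'}\}=\{\mathsf A_c,\mathsf B_i\}$. Here $\sigma$ and $\sigma'$ agree outside position $i$. If the $i$-th value is $s$ at the end with frame $\mathsf A_c$, then it is $sc$ at the end with frame $\mathsf B_i$. The set $W_e$ is defined by $(y_i,z_i,y_*,z_*)\in W(s,c)$ and $z_j=\sigma_jy_j$ for $j\ne i$.

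In both cases, $W_e$ contains $F_q(\sigma)$ and $F_{q'}(\sigma')$. By Lemma 5.1(2), distinct steps of one instruction have disjoint sets $W_e$.

#### The set of a program

Give each state a *block* of four consecutive coordinates, and place the data coordinates after all blocks. Thus $k=4|Q|+12$. The blocks together form the *control part* of a vector.

For distinct states $q,r$ and $Y\subseteq G$, let $[q;r{:}Y]$ be the set of control parts with block $q$ in $A_1$, block $r$ in $Y$, and all other blocks in $A_0$. We abbreviate $[q]=[q;r{:}A_0]$ and $[q,r]=[q;r{:}A_1]$.

For a configuration $(q,\sigma)$ and for a step $e$ with ends $(q,\sigma)$ and $(q',\sigma')$, define

$$K(q,\sigma)=[q]\times F_q(\sigma),$$

$$X_e=\big([q;q'{:}G]\times F_q(\sigma)\big)\ \cup\ \big([q,q']\times W_e\big)\ \cup\ \big([q';q{:}G]\times F_{q'}(\sigma')\big). \tag{2}$$

The definition of $X_e$ is symmetric in the two ends, and $X_e$ contains both $K(q,\sigma)$ and $K(q',\sigma')$. Let $X_e^\circ$ be $X_e$ with these two sets removed. The *set of the program* is the union $S$ of all $K(q,\sigma)$ and all $X_e$.

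**Lemma 6.2.** *The sets $K(q,\sigma)$ and $X_e^\circ$ partition $S$. In a point of $X_e^\circ$, the blocks outside $A_0$ are exactly those of the two states of $e$.*

*Proof.* The sets $K(q,\sigma)$ are pairwise disjoint, and their points have exactly one block outside $A_0$.

Let $e$ have the states $q$ and $q'$. In a point of $X_e$, all other blocks lie in $A_0$, and one of the blocks $q,q'$ lies in $A_1$. If the other one lies in $A_0$, then (2) places the point in the set $K$ of an end of $e$. This proves the second claim.

A point of $X_e^\circ$ therefore lies in no $K(q,\sigma)$, and it determines the instruction of $e$. Its data part lies in $W_e$, which determines $e$. ∎

**Lemma 6.3.** *Let $R$ be a rectangular set of valuations.*

1. *For each state $q$, the set $\bigcup_{\sigma\in R}K(q,\sigma)$ has a tiling.*
2. *Suppose $R$ lies in the domain of an instruction. Consider the steps $e$ of this instruction with source valuation in $R$, and remove from each $X_e$ the set $K$ of its target. The union of the resulting sets has a tiling. The same holds if the set $K$ of the source is removed instead.*

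*These tilings are computable. In particular, $S$ is a computable finite union of cells.*

*Proof.* Distinct valuations contribute disjoint sets, so we may assume that $R$ is a box. The target valuations then range over a box too. By (2), the set $X_e\setminus K(q',\sigma')$ is the disjoint union of

$$[q;q'{:}G\setminus A_1]\times F_q(\sigma),\qquad [q,q']\times\big(W_e\setminus F_{q'}(\sigma')\big),\qquad [q';q{:}G\setminus A_0]\times F_{q'}(\sigma').$$

The case of the source is symmetric.

The control factors here and in $K(q,\sigma)$ do not depend on $\sigma$. They have tilings by Lemma 5.2(1).

Each data factor is empty, or consists of one diagonal or two triangles on some coordinates $(y_i,z_i,y_*,z_*)$, multiplied by the rays $z_j=\sigma_jy_j$ for $j\neq i$. Take the union over the box. By Lemma 5.1(3), each diagonal or triangle becomes a cell. Each ray becomes a cell supported on the consecutive coordinates $y_j,z_j$, and such a support crosses no other. Supports in different blocks, or in a block and the data space, do not cross either. So all the products are cells. ∎

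**Lemma 6.4.** *Suppose that each step is assigned one of its ends, which it* keeps. *Suppose further that no configuration is kept by two steps, and that all but finitely many steps keep their source. Then $S$ has a tiling.*

*Proof.* Remove from each $X_e$ the set $K$ of the end that $e$ does not keep. By Lemma 6.2, the resulting sets partition $S$ together with the sets $K(q,\sigma)$ of the configurations that nobody keeps.

For each instruction, the valuations at which it keeps its source form a rectangular set, as do those at which it keeps its target. For each state, the valuations that nobody keeps also form a rectangular set. Now apply Lemma 6.3. ∎

#### Construction of the program

We first add a clock to $M$. It uses two new counters, numbered 3 and 4. Before each instruction of $M$, insert a copy of the following routine:

> increment counter 3;
> while counter 3 is nonzero, decrement it and increment counter 4;
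> while counter 4 is nonzero, decrement it and increment counter 3.

The test of the first loop in each copy is called a *checkpoint*. The new machine $M'$ halts exactly when $M$ does. If it runs forever, then some checkpoint is visited with infinitely many values of counter 3.

We translate $M'$ into a program $\Pi_n$. The states of $M'$ get the frame $\mathsf A_1$. The value $m$ of counter $i$ is represented by $\sigma_i=2^m$. Domains contain all valuations unless stated otherwise.

*Updates.* Consider a chain of four flip instructions through three fresh states, with frames

$$\mathsf A_1\to\mathsf B_i\to\mathsf A_c\to\mathsf B_0\to\mathsf A_1 .$$

It divides $\sigma_i$ by $c$ and multiplies $\sigma_0$ by $c$. We use $c=\frac12$ to increment counter $i$ and $c=2$ to decrement it. The value $\sigma_0$ is never tested.

*The cycle.* We add states $\ell_0,\ell_1,\ell_2$ with frame $\mathsf A_1$ and idle instructions $\ell_0\to\ell_1\to\ell_2\to\ell_0$.

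*Tests.* A test of counter $i$ has three outgoing instructions:

* An idle instruction with domain $\sigma_i=1$ leads to the zero successor.
* The decrement chain starts with domain $\sigma_i\ge2$.
* An idle *error* instruction leads to $\ell_0$. Its domain consists of all remaining valuations.

*The start.* An idle instruction with domain $\{(1,2^n,1,1,1)\}$ leads from $\ell_0$ to the initial state of $M'$.

Finally, we subdivide each idle instruction outside the cycle into three, using two fresh states. The first of the three inherits the domain. This ensures that no state has an instruction to itself and that no two states are joined twice.

Exactly one step leaves $\ell_0$ without following the cycle. We call it the *start step*. It is the only part of $\Pi_n$ that depends on $n$. The construction has the following properties.

* **(P1)** If the start step is disregarded, each configuration is the source of at most one step.
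* **(P2)** The run that begins with the start step simulates $M'$ and never returns to $\ell_0$. It is finite if and only if $M$ halts on $n$.
* **(P3)** Let $q$ be a checkpoint and let $\sigma_3\notin\{1,2,4,\dots\}$. Then the run from $(q,\sigma)$ enters $\ell_0$ from a state other than $\ell_1$ and $\ell_2$.

For (P3), note that the loop halves $\sigma_3$ until it is below 2. The value is then different from 1, so the error instruction is taken.

Let $S_n$ be the set of $\Pi_n$.

*Proof of the "if" direction of Theorem 6.1.* Suppose $M$ halts on $n$. Let $\gamma_0\to\gamma_1\to\dots\to\gamma_N$ be the run that begins with the start step. Its configurations are distinct by (P1) and (P2), and no step leaves $\gamma_N$.

Let the steps of this run keep their targets, and let all other steps keep their sources. Each $\gamma_j$ with $j\ge1$ is kept only by the run step that enters it. The configuration $\gamma_0$ is kept only by the step along the cycle. By (P1), every other configuration is kept at most once. Lemma 6.4 gives a tiling. ∎

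## 7 Infinite cliques in tilings

It remains to prove the "only if" direction of Theorem 6.1. Throughout this section, we fix an arbitrary tiling of $S_n$.

#### Tiles as products

**Lemma 7.1.** *Every tile has the form $T=\prod_{q\in Q}T_q\times T_{\mathrm{data}}$, where each $T_q$ is a piece of $G$ and $T_{\mathrm{data}}$ is a cell. At most one of the pieces $T_q$ is wide.*

*Proof.* In every point of $S_n$, block $q$ satisfies the equation of $W_0$ or the equation of $W_1$. A convex set covered by two hyperplanes lies in one of them. So all of $T$ satisfies the same equation, say that of $W_j$.

This equation has four nonzero coefficients. By Lemma 3.5, block $q$ splits off as a factor $T_q$. Its generators are multiples of vectors among the $u,\bar u,v,\bar v$ of $W_j$. Their supports cover all four coordinates, because $T$ consists of positive vectors. Hence $T_q$ is a diagonal, a triangle, or $W_j$ itself.

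If two factors were wide, then by Lemma 5.2(2) some point of $T$ would have two blocks outside $A_0\cup A_1$. No point of $S_n$ has this property. ∎

We say that $T$ is *wide at $r$* if $T_r$ is wide. For distinct states $q,r$ and a data vector $d$, we say that $r$ *holds* $(q,d)$ if some tile that meets $[q]\times\{d\}$ is wide at $r$. This property is unchanged when $d$ is multiplied by a positive scalar.

**Lemma 7.2.** *At most one state holds $(q,d)$.*

*Proof.* Suppose that distinct states $r$ and $r'$ hold $(q,d)$, as witnessed by tiles $T$ and $T'$.

In a block other than $r$ and $r'$, neither tile is wide, so both have the factor prescribed by $[q]$. In block $r$, we have $T'_r=A_0$, and $T_r$ meets $A_0$. Block $r'$ is symmetric. Both data factors contain $d$.

Thus $T$ and $T'$ intersect and must be equal. But no tile is wide at two states. ∎

#### Propagation along steps

**Lemma 7.3.** *Let $(q,\sigma)$ and $(q',\sigma')$ be the ends of a step, in either order, and let $d\in F_q(\sigma)$. If $q'$ does not hold $(q,d)$, then $q$ holds $(q',d')$ for some $d'\in F_{q'}(\sigma')$. If the step is idle, one can take $d'=d$.*

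*Proof.* We cross the three parts of (2) in turn.

*The first switch.* Choose a point of $[q]\times\{d\}$. Its tile is not wide at $q'$, so its factor at $q'$ is $A_0$. Let block $q'$ of this point range over $G$, with all other coordinates fixed. By (2), all these points lie in $S_n$. The tiles that meet them induce a partition of $G$ into pieces, one of which is $A_0$.

By Lemma 5.2(3), some tile $T$ is wide at $q'$ and meets $[q,q']\times\{d\}$. Since $T$ is wide only at $q'$, we have $T_q=A_1$.

*The flip.* We show that $T_{\mathrm{data}}$ contains some $d'\in F_{q'}(\sigma')$. For an idle step, take $d'=d$. So assume the step is a flip.

By Lemma 5.2(2), we can choose a control part of $T$ whose block $q'$ lies outside $A_0\cup A_1$. By Lemma 6.2 and (2), every point of $S_n$ with this control part has its data in $F_q(\tau)$ for some valuation $\tau$. So all of $T_{\mathrm{data}}$ satisfies the fixed equation of $F_q$.

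By Lemma 3.5, the ray defined by this equation is a factor of $T_{\mathrm{data}}$. In the notation of the flip, it is the ray of $\bar u$ if $F_q=\mathsf A_c$, and the ray of $\bar v$ if $F_q=\mathsf B_i$. On the four coordinates of the flip, $d$ equals $\lambda u+\mu\bar u$ or $\lambda v+\mu\bar v$, respectively. We may therefore replace $\mu$ by any positive rational without leaving $T_{\mathrm{data}}$.

Choose $\mu$ so that these four coordinates become a multiple of the vector in (1). They then lie on both diagonals. The resulting vector $d'$ belongs to $F_{q'}(\sigma')$.

*The second switch.* Choose a point of $T$ in $[q,q']\times\{d'\}$, and let its block $q$ range over $G$. By (2), all these points lie in $S_n$. The induced partition of $G$ contains the piece $T_q=A_1$. By Lemma 5.2(3), some tile is wide at $q$ and meets $[q']\times\{d'\}$. Hence $q$ holds $(q',d')$. ∎

**Corollary 7.4.** *Let $(q_0,\sigma^0)\to(q_1,\sigma^1)\to\cdots$ be a finite or infinite run. Suppose $q_1$ does not hold $(q_0,d_0)$, where $d_0\in F_{q_0}(\sigma^0)$. Then for each $j\ge1$ there is a vector $d_j\in F_{q_j}(\sigma^j)$ such that $q_{j-1}$ holds $(q_j,d_j)$.*

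*Proof.* Apply Lemma 7.3 repeatedly. No two states are joined twice, so $q_{j+1}\ne q_{j-1}$. If $q_{j-1}$ holds $(q_j,d_j)$, then by Lemma 7.2 the state $q_{j+1}$ does not. ∎

**Lemma 7.5.** *Let $\sigma$ be any valuation and $d\in\mathsf A_1(\sigma)$. No state other than $\ell_1$ and $\ell_2$ holds $(\ell_0,d)$.*

*Proof.* By Lemma 7.2, it suffices to show that $\ell_1$ or $\ell_2$ holds $(\ell_0,d)$. Suppose $\ell_1$ does not. The three steps of the cycle are idle. Lemmas 7.3 and 7.2 show in turn that $\ell_0$ holds $(\ell_1,d)$, that $\ell_1$ holds $(\ell_2,d)$, and that $\ell_2$ holds $(\ell_0,d)$. ∎

#### Construction of the clique

*Proof of the "only if" direction of Theorem 6.1.* Suppose that $M$ does not halt on $n$, although $S_n$ has a tiling.

By Lemma 7.5, Corollary 7.4 applies to the infinite run that begins with the start step. Some checkpoint $q$ is visited with infinitely many values of $\sigma_3$. Infinitely many of these values occur with the same preceding state $r$.

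Write $H(d)$ for the statement that $r$ holds $(q,d)$. We obtain vectors $d_1,d_2,\dots$ that satisfy $H$ and the fixed equation $z_*=y_*$. After scaling, their coordinates $(y_3,z_3)$ are $(1,2^{m_1}),(1,2^{m_2}),\dots$, with pairwise distinct $m_i\in\mathbb N$.

We claim that these vectors form an infinite clique of the relation

$$H(x)\ \wedge\ H(x')\ \wedge\ \neg H(x+x'). \tag{3}$$

Let $i<j$. The sum $d_i+d_j$ is positive and satisfies $z_*=y_*$. So it lies in $\mathsf A_1(\tau)$ for some valuation $\tau$, and

$$\tau_3=\tfrac12\,(2^{m_i}+2^{m_j})\notin\{1,2,4,\dots\}.$$

Suppose $H(d_i+d_j)$ is true. An instruction leads from $r$ to $q$, so none leads from $q$ to $r$. By Lemma 7.2, the second state of the run from $(q,\tau)$ does not hold $(q,d_i+d_j)$. Corollary 7.4 therefore applies to this run. By (P3), it yields a state other than $\ell_1$ and $\ell_2$ that holds a pair $(\ell_0,d)$, with $d\in\mathsf A_1(\sigma)$ for some $\sigma$. This contradicts Lemma 7.5 and proves the claim.

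On the other hand, Lemma 7.1 shows that $H$ defines a finite union of cells. These are the data factors of those tiles that are wide at $r$ and whose control factor meets $[q]$. Two vectors $d_i,d_j$ with $i<j$ must lie in the same one of these cells. Cells are closed under addition, so $H(d_i+d_j)$ is true. This contradicts (3). ∎

## 8 Applications

#### Inherent ambiguity

*Proof of Theorem 1.1.* Let $S^-$ be the set of the program obtained from $\Pi_n$ by deleting the instruction of the start step. It does not depend on $n$. By (P1), every step of this program can keep its source, so $S^-$ has a tiling by Lemma 6.4.

Let $e_n$ be the start step of $\Pi_n$. By Lemma 6.3, the set $X_{e_n}$ has a computable tiling. Put $L=L(S^-)$ and $L_n=L(X_{e_n})$. Both are unambiguous by Theorem 4.1. An unambiguous grammar for $L_n$ can be found by enumerating grammars and testing them with Proposition 3.3.

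We have $S_n=S^-\cup X_{e_n}$ and hence $L\cup L_n=L(S_n)$. By Theorems 4.1 and 6.1, this language is inherently ambiguous if and only if $M$ does not halt on $n$. Proposition 3.4 completes the proof. ∎

**Corollary 8.1.** *Deciding whether a given bounded context-free language is inherently ambiguous is $\Pi^0_1$-complete.*

*Proof.* Theorem 1.1 gives hardness. The complement is recursively enumerable, since Proposition 3.3 lets us search for an equivalent unambiguous grammar. ∎

The natural grammar for $L\cup L_n$ gives each word at most two derivation trees. So the degree of inherent ambiguity of a bounded language is not computable, even when it is known to be 1 or 2.

#### Succinctness of ambiguous grammars

Schmidt and Szymanski [16] showed that the size gap between ambiguous and unambiguous grammars has no computable bound. The same holds for bounded languages.

**Corollary 8.2.** *For the number $k$ of Theorem 1.1, there is no computable function $f$ with the following property: whenever a grammar of size $m$ generates an unambiguous subset of $a_1^*\cdots a_k^*$, some equivalent unambiguous grammar has size at most $f(m)$.*

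*Proof.* Up to renaming, only finitely many grammars have size at most $f(m)$. Testing each of them with Proposition 3.3 would decide whether $L\cup L_n$ is unambiguous. ∎

## 9 Conclusion and Future Work

Inherent ambiguity is undecidable for bounded context-free languages, even for unions of two unambiguous languages over a fixed sequence of letters. The words of these languages encode no computations. The computation is carried out by the choices that any unambiguous grammar is forced to make.

Two questions remain. First, our number $k$ is large, while every language with $k\le2$ is unambiguous. We do not know the least $k$ for which the problem is undecidable.

Second, Ginsburg [5] asked whether one can decide if a semilinear set is a finite, not necessarily disjoint, union of linear sets with stratified periods. Related results and special cases appear in [9, 11]. Our argument does not settle this question, because both Lemma 5.2(3) and Lemma 7.2 depend on the disjointness of tiles.

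## References

[1] P. Barceló, D. Figueira, and R. Morvan. Separating automatic relations. In *MFCS 2023*.

[2] P. Bergsträßer, M. Ganardi, A. W. Lin, and G. Zetzsche. Ramsey quantifiers in linear arithmetics. arXiv:2311.04031, 2023.

[3] J. A. De Loera, J. Rambau, and F. Santos. *Triangulations: Structures for Algorithms and Applications*. Springer, 2010.

[4] P. Flajolet. Analytic models and ambiguity of context-free languages. *Theoretical Computer Science* 49, 1987.

[5] S. Ginsburg. *The Mathematical Theory of Context-Free Languages*. McGraw-Hill, 1966.

[6] S. Ginsburg and E. H. Spanier. Bounded ALGOL-like languages. *Transactions of the AMS* 113, 1964.

[7] S. Ginsburg and E. H. Spanier. Bounded regular sets. *Proceedings of the AMS* 17, 1966.

[8] S. Ginsburg and J. Ullian. Ambiguity in context free languages. *Journal of the ACM* 13, 1966.

[9] O. H. Ibarra and S. Seki. On the open problem of Ginsburg concerning semilinear sets and related problems. *Theoretical Computer Science* 501, 2013.

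[10] F. Koechlin. New analytic techniques for proving the inherent ambiguity of context-free languages. In *FSTTCS 2022*.

[11] J. Leroux, V. Penelle, and G. Sutre. The context-freeness problem is coNP-complete for flat counter systems. In *ATVA 2014*.

[12] V. Makarov. Bounded languages described by GF(2)-grammars. In *DLT 2021*.

[13] M. L. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.

[14] W. Ogden. A helpful result for proving inherent ambiguity. *Mathematical Systems Theory* 2, 1968.

[15] R. J. Parikh. On context-free languages. *Journal of the ACM* 13, 1966.

[16] E. M. Schmidt and T. G. Szymanski. Succinctness of descriptions of unambiguous context-free languages. *SIAM Journal on Computing* 6, 1977.
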